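\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\V{{\mathcal V}}
\def\Vs{{\tilde V}}
\def\MR{{M_{\R}}}
\def\conv{{\rm conv}}
\def\supp{{\rm supp}}
\def\GL{{\rm GL}}
\def\id{{\rm id}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification of\\ pseudo-symmetric simplicial reflexive polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Nill, a simplicial reflexive polytope with two opposite facets splits uniquely into a centrally symmetric reflexive crosspolytope, del Pezzo polytopes and pseudo-del Pezzo polytopes, and the crosspolytopes are classified by Wirth matrices. We give a short, self-contained proof of the whole theorem. The splitting comes from one elementary lemma, applied first to the two given facets and then to a neighboring facet. Wirth matrices arise from the standard bases of even binary codes, and uniqueness is read off from the linear dependencies among the vertices.
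\end{abstract}

\section*{Introduction}

Smooth toric Fano varieties are encoded by {\em smooth Fano polytopes}, the lattice polytopes around the origin in which every facet has a lattice basis as its vertex set. Under symmetry assumptions they can be described in all dimensions. Voskresenskij and Klyachko \cite{VK85} proved that the centrally symmetric ones split into segments and {\em del Pezzo polytopes}. Ewald \cite{Ewa88} assumed only that the polytope is {\em pseudo-symmetric}, meaning that the negative of some facet is again a facet. He found that one further series of factors is needed, the {\em pseudo-del Pezzo polytopes}. Casagrande \cite{Cas03} later weakened the symmetry assumption once more.

\smallskip

Allowing Gorenstein singularities leads to the {\em reflexive polytopes} of Batyrev \cite{Bat94}. The centrally symmetric reflexive crosspolytopes were determined by Wirth \cite{Wir97}, and Nill \cite[Theorem 0.1]{Nil06} obtained the following common generalization of the results of Ewald and Wirth.

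\begin{theorem}[Nill]
Every pseudo-symmetric simplicial reflexive polytope has a unique splitting into one centrally symmetric reflexive crosspolytope and a number of del Pezzo and pseudo-del Pezzo polytopes. In each dimension, the centrally symmetric reflexive crosspolytopes are classified by finitely many matrix normal forms.
\label{intro}
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem in its precise form, Theorems \ref{cross} and \ref{split} below. Later papers such as \cite{AJP14,OT26} quote the result from \cite{Nil06}, and we know of no other proof. We keep Nill's plan of writing all vertices in the basis given by one of the two opposite facets. The steps change as follows.

\begin{itemize}
\item Nill finds the coordinates of the vertices by applying a result on sums of boundary lattice points \cite[Prop.~4.1]{Nil05} to the dual polytope. We need neither that result nor the dual polytope. Our only geometric tool is Lemma \ref{key}.
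\item To separate the factors, Nill constructs a supporting hyperplane through too many vertices. Here no hyperplane has to be found and tested: we apply Lemma \ref{key} again, at a neighboring facet.
\item For crosspolytopes, \cite{Nil06} uses the Hermite normal form, a calculation from \cite{Wir97}, row operations and a comparison of minors. We fix the polytope and let the lattice vary. Reflexivity then says that the lattice comes from an even binary code, and the classification follows from this description.
\item Uniqueness is deduced in \cite{Nil06} from the primitive collections of the (pseudo-)del Pezzo polytopes, as described in \cite{Cas03}. We use only linear dependencies and need no information on the faces of these polytopes. (Nill's argument also shows that the types of these factors are combinatorial invariants. This is not part of the theorem, and we do not reprove it.)
\end{itemize}

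Lemma \ref{key} is well known, see \cite[\S 2.3]{Deb03}, \cite[Lemma 5.5]{Nil05} and \cite[\S 2]{Obr08}, and we include its short proof. The device of applying it at a neighboring facet was used by {\O}bro \cite[\S 4]{Obr08} for polytopes with $3d-1$ vertices. Passing from a binary code to a lattice is the classical Construction A \cite{CS99}, and lattice simplices were studied through codes by Batyrev and Hofscheier \cite{BH13}. A reflexivity criterion for crosspolytopes in terms of the Smith normal form is given by Donzelmann, Holleben and Juhnke \cite{DHJ26}. None of these results is assumed below.

\smallskip

Section 1 contains the definitions and Section 2 the precise statements. The entire proof is in Section 3. Section 4 records two consequences.

\section{Basic notions}

\subsection*{Notation}

\begin{itemize}
\item $M$ is a lattice of rank $d$, and $\MR := M \otimes_\Z \R$. The dual lattice $N$ consists of the linear forms on $\MR$ that are integral on $M$.
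\item $P \subseteq \MR$ is a $d$-dimensional polytope with $0$ in its interior and vertex set $\V(P) \subseteq M$. Isomorphisms of such polytopes are induced by linear isomorphisms of their lattices.
\item For a facet $G$ of $P$, the {\em normal} $u_G$ is the linear form equal to $1$ on $G$. Thus $u_G \leq 1$ on $P$, with equality exactly on $G$. We call $P$ {\em reflexive} if $u_G \in N$ for all facets $G$.
\item If $P$ is simplicial, then $\V(G)$ is a basis of $\MR$, though not necessarily of $M$. For $g \in \V(G)$, exactly one other facet contains $\V(G) \setminus \{g\}$. This is the {\em neighbor of $G$ opposite to $g$}. It has a single vertex outside $G$, its {\em new vertex}.
\end{itemize}

\subsection*{Splittings and their factors}

We say that $P$ {\em splits} into the {\em factors} $P_1, \ldots, P_s$ if $M = M_1 \oplus \cdots \oplus M_s$, each $P_t$ is a polytope as above for the lattice $M_t$, and $P = \conv(P_1 \cup \cdots \cup P_s)$. In this case $\V(P)$ is the disjoint union of the sets $\V(P_t)$, and $M_t$ is the intersection of $M$ with the linear span of $P_t$.

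\begin{definition}
Let $e_1, \ldots, e_d \in M$ be linearly independent.
\begin{itemize}
\item $\conv(\pm e_1, \ldots, \pm e_d)$ is a {\em cs-crosspolytope}. It is {\em 1-irreducible} if none of its splittings has a factor isomorphic to $[-1,1]$.
\item Suppose that $e_1, \ldots, e_d$ is a basis of $M$ and that $d \geq 2$ is even, and put $e_0 := -e_1 - \cdots - e_d$. The {\em del Pezzo polytope} and the {\em pseudo-del Pezzo polytope} are
\[V_d := \conv(\pm e_0, \pm e_1, \ldots, \pm e_d), \qquad \Vs_d := \conv(e_0, \pm e_1, \ldots, \pm e_d).\]
\end{itemize}
\end{definition}

All listed points of $V_d$ and $\Vs_d$ are vertices, since they lie on a sphere once $e_0, \ldots, e_d$ is viewed as a regular simplex. We admit $\{0\}$ as a trivial factor without vertices, and count it as a 1-irreducible reflexive cs-crosspolytope.

\section{The main theorems}

The following two theorems are Theorems 2.2 and 2.5 of \cite{Nil06}. Together they make up Theorem \ref{intro}. Our uniqueness assertions mean that the factors are unique as subsets of the polytope, hence also up to isomorphism.

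\subsection*{Reflexive crosspolytopes}

\begin{definition}
A {\em Wirth matrix} is a $d \times d$-matrix
\[A = \begin{pmatrix} 2\,\id_f & 0 \\ C & \id_{d-f} \end{pmatrix}, \qquad 0 \leq f < d,\]
where $C$ has entries in $\{0,1\}$ and odd column sums.
\begin{itemize}
\item $Q_A$ is the convex hull of the columns of $A$ and $-A$, with lattice $\Z^d$.
\item $A$ and $B$ are {\em equivalent} if $B = U A \Pi$ for some $U \in \GL_d(\Z)$ and some permutation matrix $\Pi$.
\item A {\em unit row} of $A$ is a row that is a standard unit vector. If there is none, $A$ is {\em 1-minimal}. The {\em reduction} $A'$ is obtained by deleting the unit rows and the columns with the same indices. If $A'$ is empty, then $Q_{A'} := \{0\}$.
\end{itemize}
\end{definition}

\begin{theorem}[Wirth, Nill]\leavevmode
\begin{enumerate}
\item[\rm (a)] The map $A \mapsto Q_A$ induces a bijection from equivalence classes of Wirth matrices to isomorphism classes of reflexive cs-crosspolytopes. The vertices of any facet of such a polytope, suitably ordered, form the columns of a corresponding Wirth matrix in some lattice basis.
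\item[\rm (b)] $Q_A$ splits uniquely into a 1-irreducible reflexive cs-crosspolytope $Q'$ and $r$ copies of $[-1,1]$. Here $Q' \cong Q_{A'}$, and $r$ is the number of unit rows of $A$. In particular, $Q_A$ is 1-irreducible if and only if $A$ is 1-minimal.
\end{enumerate}
\label{cross}
\end{theorem}

\subsection*{Pseudo-symmetric simplicial reflexive polytopes}

\begin{theorem}[Nill]
Every pseudo-symmetric simplicial reflexive polytope has a unique splitting into one 1-irreducible reflexive cs-crosspolytope, copies of $[-1,1]$, del Pezzo polytopes and pseudo-del Pezzo polytopes.
\label{split}
\end{theorem}

\section{Proof of the main theorems}

Whenever a facet with vertices $e_1, \ldots, e_d$ has been chosen, we use these vertices as a basis to identify $\MR$ with $\R^d$. Then $\Z^d \subseteq M$. The coordinate forms are denoted by $x_1, \ldots, x_d$, so the chosen facet has the normal
\[u := x_1 + \cdots + x_d.\]
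We write $v_i := x_i(v)$ and $\supp(v) := \{i : v_i \neq 0\}$. For $S \subseteq \{1, \ldots, d\}$, let $\R^S$ and $\Z^S$ be the real and the integral span of the $e_i$ with $i \in S$. If $x_i \in N$ for all $i \notin S$, then subtracting these integral coordinates from a lattice point shows that
\begin{equation}
M = (M \cap \R^S) \oplus \bigoplus_{i \notin S} \Z e_i.
\label{lattice}
\end{equation}

\subsection*{The key lemma}

\begin{lemma}
Let $G$ be a facet of a simplicial reflexive polytope. Let $g \in \V(G)$, let $\xi$ be the $g$-coordinate in the basis $\V(G)$, and let $G'$ be the neighbor of $G$ opposite to $g$. Then $u_{G'} = u_G - \alpha \xi$ for a positive integer $\alpha$.

If a vertex $p$ satisfies $u_G(p) = 0$ and $\xi(p) < 0$, then $p$ is the new vertex of $G'$, and $\alpha \xi(p) = -1$. In particular, there is at most one such vertex.
\label{key}
\end{lemma}

\begin{proof}
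The form $u_G - u_{G'}$ vanishes on $\V(G) \setminus \{g\}$. So it equals $\alpha \xi$, where $\alpha = 1 - u_{G'}(g)$ is a positive integer. For $p$ as stated, $u_{G'}(p) = -\alpha \xi(p)$ is a positive integer, and it is at most $1$. Hence it equals $1$, and $p \in G' \setminus G$.
\end{proof}

\subsection*{The structure theorem}

\begin{proposition}
Let $P$ be a simplicial reflexive polytope with facets $F$ and $-F$, where $\V(F) = \{e_1, \ldots, e_d\}$. Call the vertices of $P$ other than $\pm e_1, \ldots, \pm e_d$ {\em extra}.
\begin{enumerate}
\item[\rm (1)] $2x_i \in N$ for all $i$.
\item[\rm (2)] If $v$ is an extra vertex, then $u(v) = 0$, and for all $i \in \supp(v)$ we have $v_i = \pm 1$ and $x_i \in N$.
\item[\rm (3)] If the supports of two distinct extra vertices $v,w$ meet, then $w = -v$.
\end{enumerate}
\label{structure}
\end{proposition}

\begin{proof}
(1) Let $F_i$ be the neighbor of $F$ opposite to $e_i$, with normal $u - \alpha_i x_i$. This normal takes the value $\alpha_i - 1$ at $-e_i \in P$. So $\alpha_i \in \{1,2\}$, and $\alpha_i = 2$ holds only if $-e_i$ is the new vertex of $F_i$. Since $\alpha_i x_i \in N$, we get $2x_i \in N$.

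\smallskip

(2) An extra vertex $v$ lies on neither $F$ nor $-F$, so the integer $u(v)$ is $0$. Suppose $v_i < 0$. By Lemma \ref{key} the new vertex of $F_i$ is $v$, and not $-e_i$. Hence $\alpha_i = 1$, $x_i \in N$ and $v_i = -1$, and no other extra vertex has a negative $i$th coordinate. Replacing $F$ by $-F$ reverses the signs of all coordinates and settles the case $v_i > 0$. This proves (2), and also that
\begin{equation}
\text{distinct extra vertices never agree in a non-zero coordinate.}
\label{differ}
\end{equation}

(3) By \eqref{differ} we may assume that $v_k = 1$ and $w_k = -1$ for some $k$. We claim that this implies
\begin{equation}
v_j = -1 \;\Longrightarrow\; w_j = 1 \qquad \text{for all } j.
\label{claim}
\end{equation}
If not, then by \eqref{differ} there is a $j$ with $v_j = -1$ and $w_j = 0$. As we have just seen, $F_j$ has the vertices $v$ and $e_i$ ($i \neq j$), and its normal is $u - x_j$. This normal vanishes at the two distinct vertices $w$ and $-e_j$. Their expansions in the basis $\V(F_j)$ are
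\[w = \sum_{i \neq j} w_i e_i, \qquad -e_j = v - \sum_{i \neq j} v_i e_i,\]
and in both the coefficient of $e_k$ is $-1$. This contradicts Lemma \ref{key} for $G = F_j$ and $g = e_k$, and proves the claim.

Since $u(v) = 0$, there is a $j$ with $v_j = -1$, and then $w_j = 1$. So the claim also applies with $v$ and $w$ exchanged. Thus $v + w$ has no negative coordinate. Its coordinate sum is $0$, so $v + w = 0$.
\end{proof}

\subsection*{Proof of Theorem \ref{cross}}

(a) Let $Q$ be a cs-crosspolytope, and take coordinates with respect to any of its facets. Then $Q$ is the standard crosspolytope in $\R^d$, and only the lattice $M \supseteq \Z^d$ varies. The normals $\pm x_1 \pm \cdots \pm x_d$ generate the same group as $u, 2x_1, \ldots, 2x_d$. Therefore
\begin{equation}
Q \text{ is reflexive} \iff u, 2x_1, \ldots, 2x_d \in N.
\label{criterion}
\end{equation}
The right-hand side says precisely that $M$ has the form
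\[M_K := \{c/2 \,:\, c \in \Z^d,\; (c \bmod 2) \in K\}\]
for an {\em even code} $K$, that is, a subspace of $\FF_2^d$ whose elements have coordinate sum zero. The linear symmetries of $Q$ are the signed permutations of the coordinates. A change of signs moves each point of $M_K$ by a vector in $\Z^d$, so it preserves $M_K$. Hence isomorphism classes of reflexive cs-crosspolytopes correspond bijectively to the lattices $M_K$ up to permutation of coordinates.

Wirth matrices describe the same lattices. In the coordinates given by the columns of $A$, the lattice of $Q_A$ is $A^{-1} \Z^d \supseteq \Z^d$. From
\[A^{-1} = \begin{pmatrix} \frac12 \id_f & 0 \\ -\frac12 C & \id_{d-f} \end{pmatrix}\]
we see that $A^{-1}\Z^d = M_K$, where $K$ is spanned by the columns of $\left(\begin{smallmatrix} \id_f \\ C \end{smallmatrix}\right)$. By Gaussian elimination, every subspace of $\FF_2^d$ has a basis of this shape after a permutation of coordinates. It is an even code if and only if the column sums of $C$ are odd, which forces $f < d$. So every $Q_A$ is reflexive, and every reflexive $Q$ arises from a Wirth matrix in the stated way, with the columns of $A^{-1}$ as the lattice basis. Finally, for a permutation matrix $\Pi$ we have $B^{-1}\Z^d = \Pi^{-1} A^{-1} \Z^d$ if and only if $B \Pi^{-1} A^{-1} \in \GL_d(\Z)$. Hence $Q_A \cong Q_B$ if and only if $A$ and $B$ are equivalent.

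\smallskip

(b) A factor of $Q = Q_A$ isomorphic to $[-1,1]$ is one of the segments $[-e_i,e_i]$. This segment is a factor if and only if $M = \Z e_i \oplus (M \cap \ker x_i)$, that is, if and only if $x_i \in N$. Put $T := \{i : x_i \notin N\}$. By \eqref{lattice}, the splittings of $Q$ into a cs-crosspolytope and segments are therefore given by the sets $S \supseteq T$, the cs-crosspolytope being $Q \cap \R^S$. It is reflexive by \eqref{criterion}. For $i \in S$, \eqref{lattice} shows that $x_i$ is integral on $M \cap \R^S$ if and only if $x_i \in N$. So $Q \cap \R^S$ is 1-irreducible exactly for $S = T$.

The form $x_i$ is given by the $i$th row of $A^{-1}$, which is integral if and only if the $i$th row of $A$ is a unit row. In that case the $i$th column of $A$ is a unit vector as well. So after reordering the indices, $A$ is block diagonal with blocks $A'$ and $\id_r$, and $Q \cap \R^T \cong Q_{A'}$. \qed

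\subsection*{Proof of Theorem \ref{split}}

{\em Existence.} Let $P$ be as in Proposition \ref{structure}. By (3), the different supports $S_1, \ldots, S_l$ of extra vertices are pairwise disjoint. Let $S_0$ consist of the remaining indices. By (2) and \eqref{lattice},
\[M = (M \cap \R^{S_0}) \oplus \Z^{S_1} \oplus \cdots \oplus \Z^{S_l}.\]
Each vertex lies in one of these summands, so $P$ splits into the polytopes $P_t := P \cap \R^{S_t}$.

For $t \geq 1$, choose an extra vertex $v$ with support $S_t$. Its non-zero coordinates are $\pm 1$ and sum to zero, so $|S_t|$ is even. The vectors $-v_i e_i$ ($i \in S_t$) form a basis of $\Z^{S_t}$ with sum $-v$. By (3), the vertices of $P_t$ are these basis vectors, their negatives, $v$, and possibly $-v$. So $P_t$ is a del Pezzo or a pseudo-del Pezzo polytope.

The factor $P_0$ is a cs-crosspolytope, and it is reflexive by (1) and \eqref{criterion}. Theorem \ref{cross} splits it further as required.

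\smallskip

{\em Uniqueness.} A {\em circuit} is a minimal linearly dependent subset of $\V(P)$. Form a graph on $\V(P)$ by joining two vertices if they lie in a common circuit. In any splitting the factors span independent subspaces, so each circuit lies in one factor. The circuits of a cs-crosspolytope are its pairs of opposite vertices. In $V_k$ and $\Vs_k$, the circuit $\{e_0, \ldots, e_k\}$ and the pairs of opposite vertices connect all vertices.

Hence, in any splitting as in the theorem, the vertex sets of the (pseudo-)del Pezzo factors are exactly the components of the graph with more than two elements. The convex hull of the other vertices is a reflexive cs-crosspolytope, which splits into the remaining factors. These are unique by Theorem \ref{cross}(b). \qed

\medskip

Theorem \ref{intro} follows by merging the segments with the 1-irreducible factor, since there are only finitely many Wirth matrices of each size.

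\section{Applications}

\subsection*{The theorem of Ewald}

We recover the result of \cite{Ewa88} in the stronger form of \cite[Corollary 2.6]{Nil06}.

\begin{corollary}
If the vertices of a pseudo-symmetric simplicial reflexive polytope generate $M$, then it splits into copies of $[-1,1]$, del Pezzo polytopes and pseudo-del Pezzo polytopes.
\end{corollary}

\begin{proof}
By Proposition \ref{structure}(2) the vertices generate $\Z^d$. So $M = \Z^d$, and the factor $P_0$ above splits into segments.
\end{proof}

\subsection*{Crosspolytopes and codes}

The proof of Theorem \ref{cross} also gives the following form of the classification.

\begin{corollary}
Isomorphism classes of $d$-dimensional reflexive cs-cross\-poly\-topes correspond bijectively to even codes $K \subseteq \FF_2^d$ up to permutation of coordinates. The polytope is 1-irreducible if and only if no coordinate vanishes on $K$. Its automorphism group contains all sign changes, so it is transitive on the facets.
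\end{corollary}

\begin{example}
For $d = 2$ and $d = 3$, the only even code without a vanishing coordinate is the code of all words of even weight. For $d = 4$ there are three up to permutation, namely $\langle 1111 \rangle$, $\langle 1100, 0011 \rangle$ and the code of all words of even weight. These give the five matrices listed for $d \leq 4$ in \cite[Example 2.3]{Nil06}.
\end{example}

\begin{thebibliography}{DHJ26}

\bibitem[AJP14]{AJP14} B.~Assarf, M.~Joswig, A.~Paffenholz, {\em Smooth Fano polytopes with many vertices}, Discrete Comput. Geom. {\bf 52} (2014), 153--194.

\bibitem[Bat94]{Bat94} V.~V.~Batyrev, {\em Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. {\bf 3} (1994), 493--535.

\bibitem[BH13]{BH13} V.~V.~Batyrev, J.~Hofscheier, {\em Lattice polytopes, finite abelian subgroups in ${\rm SL}(n,{\mathbb C})$ and coding theory}, arXiv:1309.5312.

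\bibitem[Cas03]{Cas03} C.~Casagrande, {\em Centrally symmetric generators in toric Fano varieties}, Manuscripta Math. {\bf 111} (2003), 471--485.

\bibitem[CS99]{CS99} J.~H.~Conway, N.~J.~A.~Sloane, {\em Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[Deb03]{Deb03} O.~Debarre, {\em Fano varieties}, in: Higher dimensional varieties and rational points, Bolyai Soc. Math. Stud. {\bf 12}, Springer, 2003, 93--132.

\bibitem[DHJ26]{DHJ26} T.~Donzelmann, T.~Holleben, M.~Juhnke, {\em Symmetric (co)homology polytopes}, arXiv:2602.17253.

\bibitem[Ewa88]{Ewa88} G.~Ewald, {\em On the classification of toric Fano varieties}, Discrete Comput. Geom. {\bf 3} (1988), 49--54.

\bibitem[Nil05]{Nil05} B.~Nill, {\em Gorenstein toric Fano varieties}, Manuscripta Math. {\bf 116} (2005), 183--210.

\bibitem[Nil06]{Nil06} B.~Nill, {\em Classification of pseudo-symmetric simplicial reflexive polytopes}, Contemp. Math. {\bf 423} (2006), 269--282. Numbering as in arXiv:math/0511294.

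\bibitem[{\O}br08]{Obr08} M.~{\O}bro, {\em Classification of terminal simplicial reflexive $d$-polytopes with $3d-1$ vertices}, Manuscripta Math. {\bf 125} (2008), 69--79. Numbering as in arXiv:math/0703416.

\bibitem[OT26]{OT26} H.~Ohsugi, A.~Tsuchiya, {\em Magic positivity for polar duals of pseudo-symmetric smooth Fano polytopes}, arXiv:2610.06419.

\bibitem[VK85]{VK85} V.~E.~Voskresenskij, A.~A.~Klyachko, {\em Toroidal Fano varieties and root systems}, Math. USSR-Izv. {\bf 24} (1985), 221--244.

\bibitem[Wir97]{Wir97} Wirth, work of 1997, Satz 3.3, as reported in \cite[\S 2]{Nil06}.

\end{thebibliography}

\end{document}
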